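\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bD}{\mathbb D}
\newcommand{\sD}{\mathscr D}
\newcommand{\sH}{\mathscr H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\F}{F^s_{p,q}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Schauder enumerations of the Haar system]
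{The Schauder enumerations of the Haar system in spaces of Hardy-Sobolev type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all enumerations of the Haar system in $\R^d$ that are Schauder bases of a given Hardy-Sobolev space, end-points included. The result extends to the Triebel-Lizorkin spaces $\F$ with $q>d/(d+1+s)$. In the Sobolev spaces where the basis is conditional, the criterion is a uniform Carleson packing condition on the boundaries of the initial segments. Away from critical exponents, the norm of every finite Haar projection is comparable to a power of the packing constant. For smaller $q$ this constant no longer controls the norm, but we characterize the enumerations that are bases for all $q>0$ and all non-endpoint $(s,p)$ simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sD_k$ consist of the cubes $2^{-k}(\nu+[0,1)^d)$, $\nu\in\Z^d$, and let $\sD=\bigcup_{k\ge0}\sD_k$. For $I\in\sD$ we write $\ell_I$ for the side length, $x_I$ for the vertex that belongs to $I$, and $\hat I$ for the parent. With $h^{(0)}=\one_{[0,1)}$ and $h^{(1)}=\one_{[0,1/2)}-\one_{[1/2,1)}$, the \emph{Haar functions of $I$} are
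\[
h^\e_I(x)=\prod_{i=1}^d h^{(\e_i)}\big((x-x_I)_i/\ell_I\big),\qquad \e\in\{0,1\}^d\setminus\{0\}.
\]
Together with the functions $\one_I$, $I\in\sD_0$, they form the Haar system $\sH_d$. For finite $E\subset\sH_d$ put
\[
P_Ef=\sum_{h\in E}\|h\|_2^{-2}\inn fh h .
\]
Throughout, $0<p,q<\infty$. An enumeration $\cU=\{u_n\}$ of $\sH_d$, with initial segments $E_R=\{u_1,\dots,u_R\}$, is a \emph{Schauder basis} of $\F=\F(\R^d)$ if the $u_n$ lie in this space and in its dual, and $P_{E_R}f\to f$ for all $f\in\F$.

For $|s|<1$ define exponents $r_*<r_-<r_+\le\infty$ by
\[
\frac1{r_*}=1+\frac{s+1}d,\qquad \frac1{r_-}=1+\min\Big\{s,\frac sd\Big\},\qquad \frac1{r_+}=\max\{s,0\}.
\]
The range $\max\{d(\frac1p-1),\frac1p-1\}<s<\min\{1,\frac1p\}$ then becomes
\begin{equation}\label{open}
|s|<1,\qquad r_-<p<r_+,
\end{equation}
and its edge $s=d(\frac1p-1)$, $\frac d{d+1}<p\le1$, becomes
\begin{equation}\label{edge}
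0\le s<1,\qquad p=r_-.
\end{equation}

Triebel \cite{T4} proved that $\sH_d$ is an unconditional basis if \eqref{open} holds and $r_-<q<r_+$. The restriction on $q$ is necessary, by work of Seeger and Ullrich \cite{SU1,SU2} that was completed in \cite{GSU2}. Outside this range the order therefore matters. Garrig\'os, Seeger and Ullrich \cite[Theorem 1.1]{GSU1} showed that \emph{admissible} enumerations, which proceed level by level in each unit cube, are Schauder bases for all $q$ under \eqref{open}. In \cite[Theorem 1.3]{GSU2} they added the edge \eqref{edge} for \emph{strongly admissible} enumerations, in which neighboring unit cubes keep pace with each other, and proved that this range is complete for that class. See \cite{GSU3,Os} for Besov spaces, and \cite{GSU4} for a sufficient condition on Haar multipliers that depend only on the level.

These conditions on the order are sufficient ones. We give a condition that is also necessary. It concerns the places where membership in $E_R$ changes.

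\smallskip

\noindent{\bf Definition.}
A \emph{wall} $W$ of side $\ell_W=2^{-k}$, $k\ge1$, is the common closed face of two cubes $I_W^-,I_W^+\in\sD_k$ with different parents. Here $I_W:=I_W^+$ is the upper cube. (If $d=1$, a wall is a point together with a side length.) We write $V\preceq W$ if $V\subset W$ and $\ell_V\le\ell_W$. An \emph{$N$-chain} is a totally ordered set of $N$ walls, and its least element is its \emph{foot}.

A set $E\subset\sH_d$ \emph{separates} a family of functions if it contains some but not all of them. A wall $W$ is a \emph{cut} of $E$ if $E$ separates the Haar functions of the four cubes $I_W^\pm$, $\hat I_W^\pm$. The set of cuts is denoted by $\partial E$.

\smallskip

The Carleson constant of $\cC\subset\sD$ is
\[
[\cC]=\sup_{Q\in\sD}\frac1{|Q|}\sum_{I\in\cC,\ I\subset Q}|I| .
\]
For a family of walls we use the same formula with the cubes $I_W$. Set
\begin{align*}
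\La(E)&=1+[\partial E],\\
L(E)&=1+\text{the length of the longest chain in }\partial E,\\
\Theta_N(E)&=\big[\{\text{feet of $N$-chains in }\partial E\}\big],\\
\widetilde\Theta_N(E)&=\sup_{\mathfrak F}\,\big[\{\text{feet of the chains in }\mathfrak F\}\big],
\end{align*}
where $\mathfrak F$ runs over the families of $N$-chains in $\partial E$ no two of which share a wall. For example, if $E$ consists of the first $K$ levels of Haar functions in $[0,1)^d$, then $\La(E)\approx1$ and $L(E)\approx K$. If only the even levels are kept, then $\La(E)\approx K$.

\begin{theorem}\label{main}
If some enumeration of $\sH_d$ is a Schauder basis of $\F$, then \eqref{open} or \eqref{edge} holds. Assume one of these, and let $q>r_*$. Then an arbitrary enumeration is a Schauder basis of $\F$ if and only if the quantity in the following table is bounded on its initial segments.
\begin{center}
\renewcommand{\arraystretch}{1.25}
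\begin{tabular}{c|c|c}
 & $r_-<p<r_+$ & $p=r_-\le1$\\ \hline
$q\ge r_+$ & $\La$ & $\La+L$\\
$r_-<q<r_+$ & no condition & $L$\\
$q=r_->1$ & $\La$ & does not occur\\
$q=r_-=1$ & $\Theta_N$, for some fixed $N$ & $L$\\
$q=r_-<1$ & $\widetilde\Theta_N$, for some fixed $N$ & $L$\\
$r_*<q<r_-$ & $\La$ & $\La+L$
\end{tabular}
\end{center}
\end{theorem}

Since $r_*<1$, this covers all $q\ge1$, and in particular all Hardy-Sobolev spaces $H^s_p=F^s_{p,2}$. Under \eqref{open} with $|s|\ge1/2$, these spaces all have the same Schauder enumerations, namely those with $\sup_R\La(E_R)<\infty$. For the local Hardy space $h^1$ the condition is $\sup_RL(E_R)<\infty$.

The restriction $q>r_*$ is sharp in the sense that $\La(E)$ does not control $\|P_E\|$ for any $q\le r_*$ (Proposition \ref{threshold}). For an individual $q\le r_*$ we do not obtain an exact criterion. We can, however, say exactly which enumerations may replace the admissible ones in the whole range of \cite[Theorem 1.1]{GSU1}. For $n\ge0$ let
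\[
\La_n(E)=1+\big[\{K\in\sD:\ K\supset I_W\text{ and }\ell_K\le2^n\ell_W\text{ for some }W\in\partial E\}\big].
\]

\begin{theorem}\label{universal}
An enumeration is a Schauder basis of $\F$ for all $(s,p)$ in \eqref{open} and all $0<q<\infty$ if and only if
\begin{equation}\label{subexp}
\sup_{R,n}\,2^{-\delta n}\La_n(E_R)<\infty\quad\text{for every }\delta>0.
\end{equation}
\end{theorem}

Admissible enumerations satisfy $\La_n(E_R)\lc n+1$; see \S\ref{bases}. Both theorems rest on estimates for the norm $\|P_E\|$ of a single projection on $\F$.

\begin{theorem}\label{norm}
(i) Assume \eqref{open}. Uniformly over finite nonempty $E\subset\sH_d$,
\[
\|P_E\|\approx
\begin{cases}
\La(E)^{s-1/q}&\text{if }q>r_+,\\
\La(E)^{1/q-1/r_-}&\text{if }r_*<q<r_-\text{ and }s\ne0 .
\end{cases}
\]

(ii) Assume \eqref{open} or \eqref{edge}, and $q>r_*$. Then $\|P_E\|$ is bounded on a family of finite sets if and only if the quantity in the table is bounded on that family.
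\end{theorem}

For $d=1$ and $p,q>1$, the exponents in (i) were found in \cite[Theorem 1.3]{SU1}. There they describe the worst set with a prescribed collection of levels. Part (i) gives the order of magnitude for every set.

One consequence is that the Haar system may be refined adaptively, with no relation between the levels reached at different points.

\begin{corollary}\label{tree}
Assume \eqref{open} and $q>r_*$. Every enumeration in which the Haar functions of each cube precede those of its children is a Schauder basis of $\F$.
\end{corollary}

Several ingredients come from earlier work. The analysis near faces of dyadic cubes follows \cite{GSU1}. Balancing $\ell^p$ against $\ell^q$ bounds, and testing on random sums of bumps, are ideas from \cite{SU1}. Summation by parts in the level appears in \cite{GSU4}. In \S\ref{upper} we sum by parts locally in the dyadic tree, which confines the rough part of $P_E$ to $\partial E$. In \S\ref{lower} we build test functions that detect one cut regardless of the rest of $E$. The basis properties are deduced in \S\ref{bases}, and \S\ref{optimal} contains the remaining negative results.

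\section{Proof of Theorem \ref{norm}: upper bounds}\label{upper}

In this section and the next, \eqref{open} or \eqref{edge} holds, $E$ is finite and nonempty, $\La=\La(E)$ and $\rho=\min\{1,p,q\}$. Implicit constants never depend on $E$. We write $\langle g\rangle_I$ for the mean of $g$ over $I$, and $\mathfrak M$ for the Hardy-Littlewood maximal operator.

For $b=(b_I)_{I\in\sD}$ let
\[
\|b\|_{p,q}=\Big\|\Big(\sum_I|b_I|^q\one_I\Big)^{1/q}\Big\|_p .
\]
The $\rho$-th power of this quasi-norm is subadditive. By the Fefferman-Stein inequality, an equivalent quasi-norm results if each $\one_I$ is replaced by $\one_{G_I}$, where $G_I\subset CI$ and $|G_I|\ge|I|/C$. We use this freely. Sequences indexed by walls are measured through the cubes $I_W$; a cube equals $I_W$ for at most $d$ walls.

Fix a large integer $M=M(s,p,q,d)$. An \emph{atom} for $I$ is a function $a_I$ supported in $CI$, with $|\partial^\alpha a_I|\le C\ell_I^{-|\alpha|}$ for $|\alpha|\le M$, whose moments of order $<M$ vanish if $\ell_I<1$. For any family of atoms with a common $C$,
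\begin{equation}\label{atoms}
\Big\|\sum_Ib_I\ell_I^sa_I\Big\|_{\F}\lc\|b\|_{p,q},\qquad
\big\|\{\ell_I^{-s}|I|^{-1}\inn f{a_I}\}\big\|_{p,q}\lc\|f\|_{\F}.
\end{equation}
Every $f\in\F$ has a norm convergent expansion in atoms
\begin{equation}\label{expansion}
f=\sum_Jb_J\ell_J^sa_J,\qquad \operatorname{supp}a_J\subset J^*:=x_J+(-\ell_J,\ell_J)^d,
\end{equation}
with $b_J\ge0$ and $\|b\|_{p,q}\lc\|f\|_{\F}$. See \cite{FJ} and \cite[Theorems 1.7 and 1.15]{T3}. Finally, by \cite[\S2.4.6]{T2} there are $\beta_0,\beta\in C_c^\infty((-\frac12,\frac12)^d)$, where $\beta$ has vanishing moments of order $<M$, such that with $\beta_k=2^{kd}\beta(2^k\cdot)$ for $k\ge1$,
\begin{equation}\label{means}
\|g\|_{\F}\lc\Big\|\Big(\sum_{k\ge0}|2^{ks}\beta_k*g|^q\Big)^{1/q}\Big\|_p .
\end{equation}

The next two lemmata are versions of well known facts about conditional expectations \cite{Bu} and sparse families \cite{LN}.

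\begin{lemma}\label{aver}
(i) If $1\le\theta<\infty$ and $u_I\ge0$ is supported in $I$, then $\|\sum\langle u_I\rangle_I\one_I\|_\theta\lc\|\sum u_I\|_\theta$.

(ii) Let $U_I\subset7I$ and $|U_I|\le\delta|I|$. Let $t=q$ if $q\ge p$, and let $t>p$ if $q<p$. Then
$\|(\sum|b_I|^q\one_{U_I})^{1/q}\|_p\lc\delta^{1/t}\|b\|_{p,q}$.
\end{lemma}

\begin{proof}
Part (i) follows by duality from $\langle u_I\rangle_I\int_Ig\lc\int u_I\,\mathfrak Mg$ for $g\ge0$.

In (ii) we may take $b$ finitely supported. Put $\theta=p/q$, $G=\sum|b_I|^q\one_I$ and $H=\sum|b_I|^q\one_{U_I}$. The case $\theta=1$ is trivial. If $\theta>1$, let $v=(t/q)'<\theta'$. H\"older's inequality gives $\int_{U_I}g\lc\delta^{q/t}\int_I(\mathfrak Mg^v)^{1/v}$, and we conclude by duality.

If $\theta<1$, let $w=(\mathfrak MG^{\theta/2})^{2/\theta}$, so that $\int w^\theta\lc\int G^\theta$. By the monotonicity of power means, $w^{\theta-1}\lc\langle G^{\theta-1}\rangle_I$ on $7I$ whenever $b_I\neq0$. Hence $\int Hw^{\theta-1}\lc\delta\int G^\theta$, and
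\[
\int H^\theta\le\Big(\int Hw^{\theta-1}\Big)^\theta\Big(\int w^\theta\Big)^{1-\theta}\lc\delta^\theta\int G^\theta.\qedhere
\]
\end{proof}

\begin{lemma}\label{carl}
Let $[\cC]\le\lambda$.

(i) If $q\le t$, then $\|b\one_\cC\|_{p,q}\lc\lambda^{1/q-1/t}\|b\|_{p,t}$.

(ii) If all cubes of $\cC$ lie in $Q$, then $\|\sum_{\cC}\one_I\|_\theta\lc\lambda|Q|^{1/\theta}$ for $0<\theta<\infty$. The reverse inequality holds if also $\sum_\cC|I|\gc\lambda|Q|$.
\end{lemma}

\begin{proof}
For $I\in\cC$ let $G_I$ be the set of points of $I$ that lie in at most $2\lambda$ cubes $I'\in\cC$ with $I'\subset I$. Then $|G_I|\ge|I|/2$ by Chebyshev's inequality. Considering the largest $I$ with $x\in G_I$ shows that $\sum\one_{G_I}(x)\le2\lambda$. Replace $\one_I$ by $\one_{G_I}$. Now (i) is H\"older's inequality and the upper bound in (ii) is immediate. Under the last hypothesis, $\sum\one_{G_I}\gc\lambda$ on a set of measure $\gc|Q|$.
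\end{proof}

For $b\ge0$ and $n\ge0$ define
\[
A_nb(I)=2^{-n(d+s)}\!\!\sum_{\substack{J\subset I,\ \ell_J=2^{-n}\ell_I\\ x_J\in\partial I}}\!\!b_J,\qquad
S_nb(I)=2^{-n(d+1+s)}\!\!\sum_{J\subset I,\ \ell_J=2^{-n}\ell_I}\!\!b_J,
\]
and $A=\sum_nA_n$. Let $\kappa(t)=\max\{1/t-1,\,d/t-d\}$.

\begin{lemma}\label{shift}
If $t<p$ and $t\le q$, then
\[
\|A_nb\|_{p,q}\lc2^{-n(s-\kappa(t))}\|b\|_{p,q},\qquad
\|S_nb\|_{p,q}\lc2^{-n(s+1-\kappa(t)_+)}\|b\|_{p,q}.
\]
This holds for all $0<p,q<\infty$. The first bound decays geometrically if $t>r_-$, and the second if $t>r_*$.
\end{lemma}

\begin{proof}
Let $m_I=(2^{-nd}\sum b_J^t)^{1/t}$, summed over $J\subset I$ with $\ell_J=2^{-n}\ell_I$. Then $\|m\|_{p,q}\lc\|b\|_{p,q}$, by Lemma \ref{aver}(i) if $t=q$ and by the Fefferman-Stein inequality if $t<q$. The sums defining $A_n$ and $S_n$ have $O(2^{n(d-1)})$ and $2^{nd}$ terms. Compare them with $m_I$, using H\"older's inequality if $t\ge1$ and $\ell^t\subset\ell^1$ if $t<1$.
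\end{proof}

Combining this with Lemma \ref{carl}(i), we get for $[\cC]\le\lambda$ and $q\le t<p$
\begin{equation}\label{Acarl}
\|\one_\cC A_nb\|_{p,q}\lc\lambda^{1/q-1/t}\,2^{-n(s-\kappa(t))}\|b\|_{p,q}.
\end{equation}

\subsection*{\it Some notation}
Let $\Gamma_k=\bigcup_{I\in\sD_k}\partial I$, and let $\bE_k$ be the conditional expectation associated with $\sD_k$. Let $\bD_I$ be the orthogonal projection onto the span of the Haar functions of $I$. Put $\mu_I=\one_E(h_I^{e_1})$, where $e_1=(1,0,\dots,0)$. We need three geometric observations.

\smallskip

(G1) If $x\in\Gamma_{k-1}$ lies in no cut of side $2^{-k}$, then $E$ does not separate the Haar functions of the cubes $I\in\sD_{k-1}\cup\sD_k$ with $x\in\bar I$. Indeed, the larger of these cubes are connected to one another across walls of side $2^{-k}$ containing $x$, and each smaller cube has such a wall as a face.

(G2) The walls containing a point $x$ can be divided into at most $d2^{d-1}$ totally ordered sets. To see this, sort them by normal direction and by an orthant at $x$ of their hyperplane which they cover near $x$. In particular $x$ lies in $O(L(E))$ cuts.

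(G3) The walls $W\subset\partial Q$ with $\ell_W\le\ell_Q$ satisfy $\sum|I_W|\le4d|Q|$.

\smallskip

Let $\cB$ consist of $\sD_0$ and of all cubes $I$ whose closure meets a cut of side $\ell_I$ or $\ell_I/2$. Each cut accounts for boundedly many nearby cubes of comparable size, so $[\cB]\lc\La$.

Consider a pair $J\subset I$ with $I\in\sD_k$ and $x_J\in\partial I$. Call it \emph{active} if $x_J$ lies in a cut of side $\ell_I$, and \emph{initial} if $k=0$ or $x_J\notin\Gamma_{k-1}$. Each $J$ belongs to exactly one initial pair $J\subset I$. Let $A_E$ be the part of $A$ that comes from active or initial pairs. Finally, put
\[
Tb(I)=\sum_{J:\ \ell_J\ge\ell_I,\ I\subset3J}(\ell_I/\ell_J)^{1-s}b_J .
\]
Since $s<1$, summing over the ratio $\ell_J/\ell_I$ gives $\|Tb\|_{p,q}\lc\|b\|_{p,q}$.

\begin{proposition}\label{decomp}
Let $f$ be a finite sum as in \eqref{expansion}, and let $\gamma=\one_\cB\,(A_Eb+Tb)$. Then
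\[
P_Ef=\sum_J\mu_Jb_J\ell_J^sa_J+\sum_{I\in\cB}g_I .
\]
For $I\in\sD_i$, the function $g_I$ is supported in $5I$, has integral zero if $i\ge1$, and satisfies $|\partial^\alpha g_I|\lc\gamma_I\ell_I^{s-|\alpha|}$ outside $\Gamma_{i+1}$ for $|\alpha|\le M$.
\end{proposition}

\begin{proof}
Fix $J\in\sD_j$ and write $a=a_J$, $x=x_J$. For $k\le j$ let $J_k\in\sD_k$ contain $J$, and put $\mu_k=\mu_{J_k}$. A cube of $\sD_k$, $k\le j$, meets $J^*$ only if its closure contains $x$. Telescoping the functions $(P_E-\mu_k)\bE_ka$ gives
\begin{equation}\label{abel}
(P_E-\mu_J)a=\sum_{k=0}^jv_k+(P_E-\mu_J)(a-\bE_ja),
\end{equation}
where $v_0=(P_E-\mu_0)\bE_0a$ and, for $k\ge1$,
\[
v_k=(P_E-\mu_{k-1})(\bE_k-\bE_{k-1})a+(\mu_{k-1}-\mu_k)\bE_ka .
\]
The function $v_k$ is constant on the cubes of $\sD_k$, is supported in $5J_k$, and is $O(2^{(k-j)d})$. Its integral vanishes if $k\ge1$.

We claim that if $v_k\ne0$, then $J_k\in\cB$ and the pair $J\subset J_k$ is active or initial. If $x\notin\Gamma_k$, then $a$ is supported in $J_k$ and has integral zero, so $v_k=0$. This settles $k=0$. If $k\ge1$ and $x\in\Gamma_{k-1}$, the claim follows from (G1). If $x\in\Gamma_k\setminus\Gamma_{k-1}$, the pair is initial and $a$ is supported in $J_{k-1}$. Then $v_k\ne0$ forces $E$ to separate the Haar functions of $J_{k-1}$ and $J_k$, so a face of $J_k$ is a cut. The claim follows. We assign $b_J\ell_J^sv_k$ to $g_{J_k}$. These terms account for $A_Eb$.

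For the last term in \eqref{abel}, let $I$ run over the cubes in $\overline{J^*}$ with $\ell_I\le\ell_J$. Set $\delta_I=\mu_I-\mu_J$ if $\ell_I=\ell_J$, and $\delta_I=\mu_I-\mu_{\hat I}$ otherwise. Only finitely many $\delta_I$ are nonzero, and $\mu_I-\mu_J=\sum_{I'\supset I}\delta_{I'}$. Since $a-\bE_ja=\sum_I\bD_Ia$, we obtain
\[
(P_E-\mu_J)(a-\bE_ja)=\sum_I\Big((P_E-\mu_I)\bD_Ia+\delta_I\one_I\,(a-\langle a\rangle_I)\Big).
\]
The term with index $I$ is supported in $I$ and has integral zero. Inside the children of $I$, its derivatives of order $|\alpha|\ge0$ are $O(\ell_I^{1-|\alpha|}/\ell_J)$.

This term vanishes unless $I\in\cB$. Indeed, if $E$ separates the Haar functions of $I$, then the walls of side $\ell_I/2$ in $\partial I$ are cuts. If $\mu_I\ne\mu_{\hat I}$, then a face of $I$ is a cut. If $\ell_I=\ell_J$ and $\mu_I\ne\mu_J$, then $x$ lies in a cut of side $\ell_I/2$, by (G1). We multiply the term by $b_J\ell_J^s$ and assign it to $g_I$. This accounts for $Tb$.
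\end{proof}

\subsection*{Proof of the upper bounds}
Since $P_E$ is continuous, it suffices to treat finite sums \eqref{expansion}. For $I\in\sD_i$ let $U_{I,n}$ be the set of points of $7I$ within distance $2^{-n}\ell_I$ of $\Gamma_{i+1}$, so that $|U_{I,n}|\lc2^{-n}|I|$. If $k=i-n\le i$ and $I\subset K\in\sD_k$, the cancellation of $g_I$ gives
\[
2^{ks}|\beta_k*g_I|\lc2^{-n(d+1+s)}\gamma_I\one_{7K}.
\]
If $k=i+n>i$, the cancellation of $\beta$ and Taylor's formula give
\[
2^{ks}|\beta_k*g_I|\lc2^{ns}\gamma_I\big(\one_{U_{I,n}}+2^{-nM}\one_{7I}\big).
\]
Put $\sigma_n=2^{ns}\|(\sum_I\gamma_I^q\one_{U_{I,n}})^{1/q}\|_p$. By \eqref{atoms} and \eqref{means}, and since $S_0\gamma=\gamma$,
\begin{equation}\label{master}
\|P_Ef\|_{\F}^\rho\lc\|b\|_{p,q}^\rho+\sum_{n\ge0}\|S_n\gamma\|_{p,q}^\rho+\sum_{n\ge1}\sigma_n^\rho .
\end{equation}

By Lemma \ref{shift} the first sum is $O(\|\gamma\|_{p,q}^\rho)$ if $q>r_*$. This is the only use of that hypothesis. If $q<r_+$, the second sum has the same bound, by Lemma \ref{aver}(ii). If $q\ge r_+$, then $q>p$. Lemma \ref{aver}(ii), the inclusion $\ell^p\subset\ell^q$ and Lemma \ref{carl}(i) then give
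\[
\sigma_n\lc\min\big\{2^{n(s-1/q)},\ 2^{n(s-1/p)}\La^{1/p-1/q}\big\}\|\gamma\|_{p,q}.
\]
The two bounds agree when $2^n=\La$. Thus, for $q>r_*$,
\begin{equation}\label{output}
\|P_E\|\lc\big(1+\|\one_\cB A_E\|\big)\cdot
\begin{cases}
1&\text{if }q<r_+,\\
(\log2\La)^{1/\rho}&\text{if }q=r_+,\\
\La^{s-1/q}&\text{if }q>r_+,
\end{cases}
\end{equation}
where the norm on the right refers to $\|\cdot\|_{p,q}$. If $p,q>r_-$, this norm is $O(1)$ by Lemma \ref{shift}. We estimate it in the other cases.

\subsubsection*{The case $q\le r_-<p$}
By \eqref{Acarl} with $r_-<t<p$, the norm of $\one_\cB A$ is bounded by a power of $\La$. Suppose further that $q<r_-$ and $s\ne0$. Let
\begin{equation}\label{defD}
D=1\ \text{ if }s\le0,\qquad D=d\ \text{ if }s>0,
\end{equation}
so that $1/r_-=1+s/D$. For $t$ near $r_-$ we have $\kappa(t)=D(1/t-1)$, and \eqref{Acarl} reads
\[
\|\one_\cB A_n\|\lc\La^{1/q-1/r_-}\big(2^{-nD}\La\big)^{1/r_--1/t}.
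\]
Use a fixed $t<r_-$ when $2^{nD}\le\La$, and a fixed $t>r_-$ otherwise. Summation gives $\|\one_\cB A\|\lc\La^{1/q-1/r_-}$.

\subsubsection*{The case $q=r_-\le1$}
Here $p\ge q$ and $d+s=d/q$. Let $A'$ be a part of $A$ in which each $J$ is paired with at most $N$ cubes $I$. Then $A'b(I)^q\le|I|^{-1}\sum_J|J|b_J^q$, summed over the $J$ paired with $I$. Lemma \ref{aver}(i) yields
\begin{equation}\label{count}
\|A'b\|_{p,q}\lc N^{1/q}\|b\|_{p,q}.
\end{equation}
By (G2), it follows that $\|A_E\|\lc L(E)^{1/q}$. This is the bound needed when $p=q$.

Now let $p>q$. The initial pairs are covered by \eqref{count}, so only active pairs remain.

Suppose $q=1$. The cuts that are not feet of $N$-chains in $\partial E$ contain no $N$-chain. By (G2) and \eqref{count}, the pairs made active by these cuts contribute $O(N)$. In the other active pairs, $I$ touches a foot of side $\ell_I$, so it belongs to a family with Carleson constant $O(\Theta_N(E))$. By \eqref{Acarl}, $\|A_E\|$ is therefore bounded in terms of $N$ and $\Theta_N(E)$.

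Suppose $q<1$. For walls $V,W$ and nonnegative sequences $z$ on walls put
\[
y_V=|I_V|^{1/q}\!\!\sum_{\ell_J=\ell_V,\ x_J\in V}\!\!b_J,\qquad
Y_W=\sum_{V\preceq W}y_V,\qquad
\|z\|_*=\Big\|\sum_Wz_W\frac{\one_{I_W}}{|I_W|}\Big\|_{p/q}.
\]
Then $\|y^q\|_*\lc\|b\|_{p,q}^q$. The active part of $A_Eb(I)$ is at most $|I|^{-1/q}\sum Y_W$, summed over the boundedly many cuts of side $\ell_I$ that meet $\bar I$. It thus suffices to prove
\begin{equation}\label{goal}
\|Y^q\one_{\partial E}\|_*\le C\big(N,\widetilde\Theta_N(E)\big)\,\|y^q\|_* .
\end{equation}
We use two facts.

(a) By Lemma \ref{aver}(i), distributing each mass $z_V$ among walls $W\succeq V$ increases $\|z\|_*$ by at most a constant factor.

(b) For any family $\cC$ of walls, $\|Y^q\one_\cC\|_*\le C([\cC])\|y^q\|_*$. This follows from \eqref{Acarl}, because $|I_W|^{-1/q}Y_W\le A\tilde b(I_W)$ with $\tilde b_I=|I|^{-1/q}\sum_{I_V=I}y_V$.

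For $m\in\Z$ let $\cM_m$ be the set of minimal walls $V$ with $Y_V\ge2^m$, and let $z_V=\sum_{m:\,V\in\cM_m}2^{mq}$. For $V\in\cM_m$,
\[
2^{mq}\le\sum_{V'\preceq V}2^{m(q-1)}\min\{y_{V'},2^m\}.
\]
Each $V'$ lies below at most one member of $\cM_m$. Also $\sum_m2^{m(q-1)}\min\{y,2^m\}\lc y^q$, since $q<1$. Hence $\|z\|_*\lc\|y^q\|_*$ by (a).

To each cut $W$ with $2^m\le Y_W<2^{m+1}$ attach a wall $V\in\cM_m$ with $V\preceq W$. The cuts with the same $(m,V)$ are totally ordered. Divide them into $N$-chains and fewer than $N$ leftover cuts. By (a), all leftovers together contribute $O(N\|z\|_*)$ to \eqref{goal}. The $N$-chains obtained share no walls, so their feet form a family $\cC$ with $[\cC]\le\widetilde\Theta_N(E)$. On each chain $Y$ varies by at most a factor $2$. By (a), the chains contribute $O(N\|Y^q\one_\cC\|_*)$. Now (b) gives \eqref{goal}.

\subsubsection*{The case $p=r_-\le1$, $q\ne p$}
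If $q<p$, Lemma \ref{carl}(i) and the case $p=q$ give
\[
\|\one_\cB A_Eb\|_{p,q}\lc\La^{1/q-1/p}\|A_Eb\|_{p,p}\lc\La^{1/q-1/p}L(E)^{1/p}\|b\|_{p,q}.
\]

If $q>p$, we show that $\|A_E\|\lc L(E)^{1/p}$, using the decomposition of \cite[\S7]{FJ}. Let $G=(\sum b_J^q\one_J)^{1/q}$ and $\Omega_m=\{G>2^m\}$. For $b_J\ne0$ take the largest $m$ with $|J\cap\Omega_m|>|J|/2$, and then the largest $Q\in\sD$ containing $J$ with $|Q\cap\Omega_m|>|Q|/2$. This splits $b$ into pieces $b^{m,Q}$ with
\[
\|b^{m,Q}\|_{q,q}^q\le2\int_{Q\setminus\Omega_{m+1}}G^q\lc2^{mq}|Q|,\qquad
\sum_{m,Q}2^{mp}|Q|\lc\|b\|_{p,q}^p .
\]
Since $\rho=p$, it suffices to show that $\|A_Ec\|_{p,q}^p\lc L(E)|Q|$ whenever $c\ge0$ lives on subcubes of $Q$ and $\|c\|_{q,q}\le|Q|^{1/q}$.

As $q>r_-$, Lemma \ref{shift} gives $\|Ac\|_{q,q}\lc|Q|^{1/q}$. By H\"older's inequality the cubes $I\subset Q$ contribute $O(|Q|)$. The same bound gives $Ac(Q)\lc1$. For $I\supsetneq Q$ we have $Ac(I)\le(|Q|/|I|)^{1/p}Ac(Q)$, so each such cube also contributes $O(|Q|)$.

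It remains to count the cubes $I\supsetneq Q$, say $I\in\sD_k$, with $A_Ec(I)\ne0$. For an active pair, a cut of side $\ell_I$ meets $\bar Q$ and hence contains a vertex of $Q$. By (G2) this happens for $O(L(E))$ values of $k$. For an initial pair, either $k=0$ or some coordinate of $x_Q$ lies in $2^{-k}\Z\setminus2^{1-k}\Z$. This allows at most $d+1$ further values.

Together with \eqref{output}, these cases prove all upper bounds in Theorem \ref{norm}. \qed

\section{Proof of Theorem \ref{norm}: lower bounds}\label{lower}

Call $V$ a \emph{child} of the wall $W$ if $V\preceq W$ and $\ell_V=\ell_W/2$. Let $\cW$ be the set of children of cuts, so that $[\cW]\ge[\partial E]/2$. For every wall $V$ fix a real atom $\psi_V$ for $I_V$, supported in $I_V^+\cup I_V^-$, with $\int_{I_V^\pm}\psi_V=\pm|I_V|$. One may take the difference of two bumps with equal moments, one in each cube.

\begin{lemma}\label{test}
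For each $W\in\cW$ there is a real atom $\phi_W$ for $I_W$ such that
\[
\inn{P_E\phi_W}{\psi_V}=\inn{P_E\psi_V}{\phi_W}=|I_V|\qquad\text{for all }V\preceq W .
\]
\end{lemma}

\begin{proof}
Let $\ell_W=2^{-k}$ and $Z=I_W^+\cup I_W^-$. The cut of which $W$ is a child provides Haar functions $h\in E$ and $h'\notin E$. Each equals $\pm1$ on one of the cubes $I_W^\pm$ and vanishes on the other. So for a suitable sign, $g=h\pm h'$ is constant on $Z$.

Take a smooth bump equal to $g$ on $Z$. Add bumps supported in other nearby cubes of $\sD_k$, so that the resulting function $\phi$ satisfies $\bE_k\phi=g$. In particular $\int\phi=0$. Remove the higher moments by adding a function of integral zero supported in one such cube. Up to translation and dilation there are finitely many configurations, so $\phi$ is an atom with a uniform constant.

An element of $\sH_d$ that does not vanish on $Z$ is either supported in $Z$ or constant on the cubes of $\sD_k$. In both cases it is orthogonal to $\phi-g$. Hence $P_E\phi=P_Eg=h$ on $Z$. The lemma follows with $\phi_W=\pm\phi$.
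\end{proof}

We also use a randomization principle. Suppose that $\|\sum_i\pm f_i\|_{\F}\le X$ for all signs, the sum being finite. Then for any atoms $a_K$,
\begin{equation}\label{random}
\Big\|\Big\{\max_i\,\ell_K^{-s}|K|^{-1}|\inn{P_Ef_i}{a_K}|\Big\}_K\Big\|_{p,q}\lc\|P_E\|\,X .
\end{equation}
Indeed, the mean of $|\sum\pm z_i|^\rho$ over all signs is at least $\frac12\max|z_i|^\rho$. Apply this for each $K$, and then use Minkowski's inequality in $L^{p/\rho}(\ell^{q/\rho})$ and \eqref{atoms}.

Since $\|P_E\|\ge1$, we may assume $\cW\neq\emptyset$. In the next two cases let $\lambda=[\cW]\ge1$. Choose $Q$ so that the family $\cW_0=\{W\in\cW:I_W\subset Q\}$ satisfies $\sum_{\cW_0}|I_W|\ge\lambda|Q|/2$.

\subsubsection*{The case $q\ge r_+$}
Let $\cW_n$ consist of the walls $V$ with $V\preceq W$ and $\ell_V=2^{-n}\ell_W$ for some $W\in\cW_0$. Then
\begin{equation}\label{Wn}
\sum_{\cW_n}|I_V|\ge2^{-n-1}\lambda|Q|,\qquad[\cW_n]\le2^{-n}\lambda+4d .
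\end{equation}
For the second bound, note that if $I_V\subset Q'$, then either $I_W\subset Q'$ or $V\subset\partial Q'$, and use (G3).

Apply \eqref{random} to $f_W=\ell_W^s\phi_W$, $W\in\cW_0$, and to the atoms $\psi_V$. By \eqref{atoms} and Lemma \ref{carl}(ii) we may take $X\approx\lambda^{1/q}|Q|^{1/p}$. By Lemma \ref{test}, the entry at $V\in\cW_n$ is at least $2^{ns}$. Since $s>0$, the maximum of $2^{nsq}$ over those $n$ with $V\in\cW_n$ is comparable to the sum. As $p/q<1$, the reverse Minkowski inequality, \eqref{Wn} and Lemma \ref{carl}(ii) give
\[
\|P_E\|^q\lambda|Q|^{q/p}\gc\sum_{1\le2^n\le\lambda}2^{nsq}\Big\|\sum_{\cW_n}\one_{I_V}\Big\|_{p/q}
\gc\lambda|Q|^{q/p}\sum_{1\le2^n\le\lambda}2^{n(sq-1)} .
\]
Thus $\|P_E\|\gc\La^{s-1/q}$ if $q>r_+$, and $\|P_E\|\gc(\log2\La)^{1/q}$ if $q=r_+$.

The last bound also settles $q=r_->1$. There $(\F)^*=F^{1/q'}_{p',q'}$ and $P_E$ is self-adjoint, so $\|P_E\|\gc(\log2\La)^{1/q'}$.

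\subsubsection*{The case $q<r_-$}
With $D$ as in \eqref{defD}, choose $n\ge0$ so that $2^{nD}\approx\lambda$. For $W\in\cW_0$ consider the walls $V\preceq W$ of side $2^{-n}\ell_W$. Select all of them if $s\le0$, and only one if $s>0$. Let $f_W=\sum\ell_V^s\psi_V$, summed over the selected walls.

The selected cubes $I_V$ occupy the proportion $2^{-nD}$ of $I_W$. As in \eqref{Wn}, the family of all selected walls has Carleson constant $O(1)$. So \eqref{random} applies with $X\approx|Q|^{1/p}$ and the atoms $\phi_W$. The entry at $W$ is at least $2^{-n(s+D)}\approx\lambda^{-1/r_-}$. By Lemma \ref{carl}(ii), $\|P_E\|\gc\La^{1/q-1/r_-}$.

\smallskip

In the remaining cases we move chains from $\partial E$ to $\cW$. Replace the foot by one of its children $V$, and every other member by its child above $V$. Distinct feet stay distinct, and chains sharing no wall keep this property. The Carleson constant of the feet decreases by at most a factor $2^d$.

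\subsubsection*{The case $p=r_-\le1$}
Take an $N$-chain in $\cW$ with foot $V$. Since $d+s=d/p$, the function $f=|I_V|^{-1}\psi_V$ has $\|f\|_{\F}\lc1$. For each $W$ in the chain,
\[
\ell_W^{-s}|I_W|^{-1}\inn{P_Ef}{\phi_W}=|I_W|^{-1/p}.
\]
At least half of each $I_W$ lies outside the smaller cubes of the chain. So \eqref{atoms} gives $\|P_E\|\gc N^{1/p}$. Thus $\|P_E\|\gc L(E)^{1/p}$ for every $q$.

\subsubsection*{The case $q=r_-\le1$, $p>q$}
Consider a family of $N$-chains in $\cW$ with distinct feet. If $q<1$, assume that the chains share no walls. Let $\lambda$ now be the Carleson constant of the feet. We show that
\begin{equation}\label{dichotomy}
\lambda\ge16d\quad\Longrightarrow\quad\|P_E\|\gc N^{1/2}.
\end{equation}
Consequently, once $N>C\|P_E\|^2$, we have $\Theta_N(E)\le2^{d+4}d$ if $q=1$, and $\widetilde\Theta_N(E)\le2^{d+4}d$ if $q<1$.

Choose $Q$ so that the feet with $I_V\subset Q$ satisfy $\sum|I_V|\ge\lambda|Q|/2$. Keep only the chains all of whose cubes $I_W$ lie in $Q$. A discarded foot with $I_V\subset Q$ lies in $\partial Q$. By (G3), the remaining feet satisfy $\sum|I_V|\ge\lambda|Q|/4$. By Lemma \ref{carl}(ii), for all signs,
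\begin{equation}\label{feet}
\Big\|\sum_V\pm\ell_V^s\psi_V\Big\|_{\F}\lc\lambda^{1/q}|Q|^{1/p}.
\end{equation}

If $q<1$, apply \eqref{random} with the atoms $\phi_W$. When $W$ belongs to the chain with foot $V$, the entry $c_W$ is at least $(|I_V|/|I_W|)^{1/q}$. Since the chains share no walls,
\[
\|c\|_{p,q}\ge|Q|^{1/p-1/q}\|c\|_{q,q}\gc(N\lambda)^{1/q}|Q|^{1/p}.
\]
Hence $\|P_E\|\gc N^{1/q}$.

If $q=1$, then $s=0$. Let $W$ run over the union of the remaining chains. For each foot $V$, Khinchine's inequality shows that the mean of $|\sum_W\pm\inn{P_E\psi_V}{\phi_W}|$ is $\gc N^{1/2}|I_V|$. Sum over $V$, fix the signs of the $W$, and then choose the signs of the $V$. This produces $f=\sum\pm\psi_V$ with
\[
N^{1/2}\lambda|Q|\lc\sum_W|\inn{P_Ef}{\phi_W}|\lc|Q|^{1-1/p}\|P_Ef\|_{F^0_{p,1}}\lc\|P_E\|\,\lambda|Q|,
\]
by H\"older's inequality, \eqref{atoms} and \eqref{feet}. This proves \eqref{dichotomy} and completes the proof of Theorem \ref{norm}. \qed

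\section{Schauder bases}\label{bases}

Under \eqref{open} or \eqref{edge}, the Haar functions lie in $\F$ and in its dual, and their span is dense \cite[Theorem 1.3]{GSU2}. By the Banach-Steinhaus theorem, an enumeration is then a Schauder basis exactly when $\sup_R\|P_{E_R}\|<\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
The table follows from Theorem \ref{norm}(ii). For the first assertion, recall that the Haar functions lie in $\F$ only if $s<1/p$. They lie in the dual only if $s>1/p-1$ when $p>1$, and only if $s\ge d(1/p-1)$ when $p\le1$; see \cite[\S4.6.3]{RS}, \cite[\S2.11]{T1} and \cite{GSU2}. Proposition \ref{sone} below excludes $s\ge1$. What is left is \eqref{open} and \eqref{edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}, sufficiency]
Let $E=E_R$. By \eqref{subexp}, $\La(E)\lc\La_0(E)\lc1$. The estimates of \S\ref{upper} then give $\|\gamma\|_{p,q}\lc\|b\|_{p,q}$ and control the $\sigma_n$ in \eqref{master}, for every $q$. It remains to treat $S_n\gamma$ when $q\le r_*$.

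This sequence lives on the $n$-th ancestors of cubes in $\cB$. Such an ancestor is a unit cube, or touches a cube of its own size counted in $\La_{n+1}(E)$. So these ancestors have Carleson constant $O(\La_{n+1}(E))$. For $r_*<t<p$, Lemmas \ref{carl} and \ref{shift} give
\[
\|S_n\gamma\|_{p,q}\lc\La_{n+1}(E)^{1/q-1/t}\,2^{-n(s+1-\kappa(t)_+)}\|\gamma\|_{p,q}.
\]
By \eqref{subexp} with $\delta$ small, this decays geometrically in $n$, uniformly in $R$.
\end{proof}

For an admissible enumeration, the cuts of $E_R$ in a unit cube either lie in its boundary or have one of two consecutive side lengths. The dyadic subcubes touching that boundary have Carleson constant $O(1)$. Hence $\La_n(E_R)\lc n+1$, and Theorem \ref{universal} contains \cite[Theorem 1.1]{GSU1}.

\begin{proof}[Proof of Corollary \ref{tree}]
Let $E$ be an initial segment, and let $\mathcal K$ be the family of maximal cubes having a Haar function outside $E$. These cubes are disjoint, and their proper subcubes have no Haar function in $E$.

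If $W$ is a cut, one of $I_W^\pm$ lies in some $K\in\mathcal K$. If both did, their distinct parents would be proper subcubes of $K$, and $W$ would not be a cut. So $W\subset\partial K$ and $\ell_W\le\ell_K$. If moreover $I_W\subset Q$, then $W\subset\partial Q$ or $K\subset3Q$. By (G3), $\La(E)\lc1$. Since $\widetilde\Theta_N\le\Theta_N\le\La$, Theorem \ref{main} applies.
\end{proof}

\section{Optimality of the ranges}\label{optimal}

The first two results of this section use the fact that $P_E$ does not preserve polynomials near a cut. For a wall $W$ let $\Omega_W=\hat I_W^+\cup\hat I_W^-$, and let $y$ be the lowest vertex of this box.

\begin{lemma}\label{poly}
Assume one of the following.

(i) $W$ is a cut, and $\pi(x)=\prod_{i=1}^d\big((x_i-y_i)/\ell_W\big)$.

(ii) $E$ separates the functions $h_I^{e_1}$ of the four cubes $I_W^\pm$, $\hat I_W^\pm$, and $\pi(x)=(x_1-y_1)/\ell_W$.

Then there is an atom $\varphi_W$ for $I_W$ such that $\varphi_W$ and $P_E\varphi_W$ vanish outside $\Omega_W$, both have integral zero, and $|\inn{P_E\varphi_W}\pi|\gc|I_W|$.
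\end{lemma}

\begin{proof}
After rescaling, $\Omega=\Omega_W$ is one of $d$ fixed boxes. Let $X$ be the space of test functions in the interior of $\Omega$ that have vanishing moments of order $<M$ and integral zero over each $\hat I_W^\pm$. For $\varphi\in X$, only Haar functions of cubes in $\Omega$ contribute to $P_E\varphi$. We therefore let $E$ range over all sets of such functions, finite or not, with the stated separation property. These sets form a compact space in the product topology, on which $E\mapsto\inn\varphi{P_E\pi}$ is continuous. It suffices to show that $P_E\pi$ is never orthogonal to $X$. Finitely many $\varphi$ then serve all $E$, with a uniform lower bound.

Suppose $P_E\pi\perp X$. Then on $\Omega$ it is the sum of a polynomial $\varpi$ and a function constant on each $\hat I_W^\pm$. Hence
\begin{equation}\label{polyeq}
\inn\varpi{h_I^\e}=\one_E(h_I^\e)\,\inn\pi{h_I^\e}\qquad\text{for all }I\subset\Omega\text{ and all }\e .
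\end{equation}
For smooth $u$, the number $\inn u{h_I^\e}$ equals $|I|(-\ell_I/4)^{|\e|}$ times a mean of $\partial^\e u$ over $I$ with a positive weight. Shrinking $I$ to a point gives $\partial^\e\varpi\cdot(\partial^\e\varpi-\partial^\e\pi)=0$ on $\Omega$. Both factors are polynomials, so $\partial^\e\varpi=\theta_\e\partial^\e\pi$ with a constant $\theta_\e\in\{0,1\}$.

If $\partial^\e\pi>0$ inside $\Omega$, then \eqref{polyeq} shows that $\one_E(h_I^\e)=\theta_\e$ for all $I\subset\Omega$. In case (ii), $\e=e_1$ gives a contradiction. In case (i) this applies to every $\e$, and differentiating in the remaining variables gives $\theta_\e=\theta_{(1,\dots,1)}$. Then $W$ is not a cut, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}, necessity]
Let $E=E_R$. Theorem \ref{main} for $H^{1/2}_{3/2}$ shows that $\La(E)\lc1$. Now take $s=0$, $p=2$ and any $q>0$.

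Choose a cube $Q$ that nearly attains the Carleson constant in $\La_n(E)$. For each $K\subset Q$ counted there, pick a cut $W$ with $I_W\subset K$ and $\ell_K\le2^n\ell_W$. Let $a_K$ be an atom equal to $\prod_i\big((x_i-y_i)/\ell_K\big)$ on $5K\supset\Omega_W$, with its moments corrected outside $5K$. By Lemma \ref{poly}(i),
\[
|K|^{-1}|\inn{P_E\varphi_W}{a_K}|\gc2^{-2dn}.
\]
Apply \eqref{random} to the functions $\varphi_W$, where $W$ runs over the cuts with $I_W\subset Q$. By Lemma \ref{carl}(ii), $2^{-2dn}\La_n(E)^{1/q}\lc\|P_E\|\La(E)^{1/q}$. Thus $\La_n(E_R)\le C_q2^{2dqn}$ for all $R$ and $n$. Since $q$ is arbitrary, \eqref{subexp} follows.
\end{proof}

The next statement extends the negative result of \cite{GSU2} at $s=1$ to all enumerations.

\begin{proposition}\label{sone}
If $1\le s<1/p$, no enumeration of $\sH_d$ is a Schauder basis of $\F$.
\end{proposition}

\begin{proof}
Let $Q=[0,1)^d$, and let $f\in C_c^\infty$ equal $x_1$ on $3Q$. Let $E$ be any finite set containing $h_Q^{e_1}$. The cubes $I\subsetneq Q$ with $h_{\hat I}^{e_1}\in E$ and $h_I^{e_1}\notin E$ cover $Q$. Each has a face to which Lemma \ref{poly}(ii) applies. This gives atoms $a_I$ with $\inn f{a_I}=0$ and $|\inn{P_Ef}{a_I}|\gc\ell_I|I|$. Since $\ell_I^{1-s}\ge1$, \eqref{atoms} yields $\|f-P_Ef\|_{\F}\gc1$.
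\end{proof}

Finally we show that the restriction $q>r_*$ in Theorem \ref{norm} cannot be relaxed.

\begin{proposition}\label{threshold}
Assume \eqref{open} and $q\le r_*$. For every large $n$ there is a finite set $E$ with $\La(E)\lc1$ and $\|P_E\|\gc n^{1/q}$.
\end{proposition}

\begin{proof}
For each integer $0\le m<2^{nd}$ and each cube of $\sD_{mn}$ in $[0,1)^d$, select one subcube from $\sD_{(m+1)n}$. The resulting family $\cI$ satisfies $\sum_\cI|I|=1$ and $[\cI]\le2$. Let $E=\{h_I^{e_1}:I\in\cI\}$. One of the four cubes attached to any cut belongs to $\cI$, so $\La(E)\lc1$.

For $I\in\cI$ take an atom $\chi_I$ supported in $I$ with $\inn{\chi_I}{h_I^{e_1}}=|I|$. By Lemma \ref{carl}(ii), $\|\sum\pm\ell_I^s\chi_I\|_{\F}\lc1$. The function $P_E\chi_I$ is $h_I^{e_1}$ plus terms $O(\ell_{I'}/\ell_I)\,h_{I'}^{e_1}$, with $I'\in\cI$ and $I'\subsetneq I$. Since $\ell_{I'}\le2^{-n}\ell_I$,
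\[
\inn{P_E\chi_I}{x_1}=-\ell_I|I|\big(\tfrac14+O(2^{-2n})\big).
\]

Let $K$ be one of the $n$ nearest proper ancestors of $I$. Different $I\in\cI$ give different cubes $K$. Choose an atom $a_K$ equal to $(x-x_K)_1/\ell_K$ on $K$, and apply \eqref{random} with $f_I=\ell_I^s\chi_I$. Because $q\le r_*$, the entry at $K$ satisfies
\[
c_K\gc(\ell_I/\ell_K)^{d+1+s}\ge(|I|/|K|)^{1/q}.
\]
All these cubes lie in $[0,1)^d$, and $p>q$. Hence
\[
\|P_E\|\gc\|c\|_{p,q}\ge\|c\|_{q,q}\gc\Big(n\sum_{I\in\cI}|I|\Big)^{1/q}=n^{1/q}.\qedhere
\]
\end{proof}

\end{document}
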